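\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\tnu}{\widetilde{\nu}}

\begin{document}

\title[The $L^q$ spectrum on sponges: a short proof]
{A short proof of the formula for the $L^q$ spectrum of self-affine
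measures on sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolossv\'ary gave a variational formula, valid for all real $q$, for the
$L^q$ spectrum of a self-affine measure on a sponge in $\R^d$ satisfying
the separation of principal projections condition. We give a short and
self-contained proof of this theorem. The spectrum, the symbolic pressure
and the variational expression are compared in one cycle of three
inequalities. The lower bound comes from a single explicit packing, which
serves both signs of $q$ and is built without stopping times. We also
prove the variational principle for the pressure for a wide class of
potentials, and show by an example that it can fail for completely
arbitrary ones.
\end{abstract}

\maketitle

\section{Introduction}

The $L^q$ spectrum of a measure records how the $q$-th moments of the
masses of small balls scale with the radius. At $q=0$ it returns the box
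dimension of the support. Large positive $q$ detect the heaviest balls and
negative $q$ the lightest ones, which makes it a central object of
multifractal analysis.

For self-conformal measures the spectrum exists for $q>0$ without any
separation, by Peres and Solomyak~\cite{PS}. For suitably separated
self-similar measures it solves an explicit equation, see
Riedi~\cite{Riedi}.

Less is known for self-affine measures. On the plane, and for $q\geq0$,
diagonal systems were treated by Feng and Wang~\cite{FW} and box-like
systems by Fraser~\cite{Fraser}. Closed forms were studied further
in~\cite{FLMY,QW}. In higher dimensions, Olsen~\cite{Olsen} dealt with
strongly separated Bedford--McMullen sponges. Kolossv\'ary~\cite{K} then
obtained a formula for all $q\in\R$ and all sponges satisfying the
\emph{separation of principal projections condition} (SPPC), a class which
contains the carpets of Lalley and Gatzouras~\cite{LG} and of
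Bara\'nski~\cite{Baranski} and their analogues in every dimension. Our
purpose is to give a simpler proof of his theorem. Statement numbers and
comments concerning~\cite{K} refer to its arXiv version of May 2022.

\subsection*{Main contribution}
The main result of~\cite{K} is Theorem~3.3 there, with the value of the
pressure supplied by Theorem~2.1 there. It says that under the SPPC
\[
T(\nu,q)=P(\bpsi_q)=V(\bpsi_q)\qquad\text{for all }q\in\R,
\]
where $T$ is the $L^q$ spectrum, $P$ is a pressure defined by summing over
approximate cubes, and $V$ is a supremum over digit frequencies. We prove
this, with the same hypotheses, as Theorem~\ref{thm:main}.

In~\cite{K} the two equalities are established separately, and both lower
bounds are carried by approximate cubes. The depths of such a cube are
stopping times. One therefore has to produce, at every small scale, cubes
whose stopping times come in a prescribed order and whose digit
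frequencies are nearly prescribed. For $q<0$ one must then perturb these
cubes and follow the effect on their stopping times, orderings and masses.

We instead \emph{fix the depths in advance} and bound the spectrum from
below directly by $V$. Three inequalities then suffice:
\[
V\leq T,\qquad T\leq P,\qquad P\leq V.
\]
This has the following consequences.
\begin{itemize}
\item The pressure needs no lower bound of its own. The realisation and
density of types \cite[Lemmas~6.3 and~6.4]{K} are not needed.
\item One packing works for every $q$, since the mass of each of its balls
is known up to a constant factor. It replaces both the thinning procedure
used for $q\geq0$ and the perturbation lemma \cite[Lemma~7.2]{K} used for
$q<0$.
\item With digit counts in place of digit frequencies, the constraints in
$V$ become linear. Then $P\leq V$ follows from the pigeonhole principle and
compactness, without the inductive estimates of \cite[Lemma~6.2]{K}.
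\item We never need boundaries of cylinders to have measure zero, a fact
for which \cite[Lemma~7.1]{K} refers to~\cite{BK}. The only outside inputs
are Stirling's formula and, for the packing dimension, one textbook fact.
\end{itemize}

The equality $P=V$ is stated in \cite[Theorem~2.1]{K} for arbitrary
families of potentials. In that generality the limit defining $P$ need not
exist, see Section~\ref{sec:example}. Theorem~\ref{thm:vp} is a corrected
version, which covers the potentials $\bpsi_q$ and many others.

\subsubsection*{Structure of paper}
The rest of this section and Sections~\ref{sec:vp} and~\ref{sec:lq} recall
the setting of~\cite{K} and state the results.
Section~\ref{sec:discussion} discusses related work and gives the example.
The whole proof of the main theorem is in Sections~\ref{sec:upperP}
and~\ref{sec:proofmain}. Section~\ref{sec:lowerP} completes the proof of
Theorem~\ref{thm:vp} and is not used for the main theorem.

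\subsection{The \texorpdfstring{$L^q$}{Lq} spectrum}
Let $\nu$ be a compactly supported Borel probability measure on $\R^d$. For
$q\in\R$ and $r>0$ put
\[
T_r(\nu,q)\coloneqq\sup\sum_j\nu(B(x_j,r))^q,
\]
where the supremum runs over \emph{centred packings}, that is, families of
disjoint closed balls $B(x_j,r)$ with centres in the support of $\nu$. Let
$\underline T(\nu,q)$ and $\overline T(\nu,q)$ be the lower and upper limits
of $\log T_r(\nu,q)/(-\log r)$ as $r\to0$. When they agree, their value
$T(\nu,q)$ is the \emph{$L^q$ spectrum}.

\subsection{Self-affine sponges and measures}
Let $\I$ be a finite ordered set, and let $f_i$, $i\in\I$, be distinct maps
of the form
\[
f_i(x)=\big(f_i^{(1)}(x_1),\ldots,f_i^{(d)}(x_d)\big).
\]
Here $f_i^{(k)}$ is an affine map sending $[0,1]$ into itself, whose slope
has absolute value $\lambda_i^{(k)}\in(0,1)$. Negative slopes are allowed.
The attractor $F=\bigcup_if_i(F)$ is called a \emph{sponge}. As
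in~\cite{K}, it is a standing assumption that
\begin{equation}\label{eq:faces}
\text{each face of $[0,1]^d$ is disjoint from $f_i([0,1]^d)$ for some
$i\in\I$.}
\end{equation}
Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme values of
$\lambda_i^{(k)}$. For a word $v=i_1\ldots i_\ell$ we write $|v|=\ell$,
$f_v=f_{i_1}\circ\cdots\circ f_{i_\ell}$ and
$\lambda_v^{(k)}=\lambda_{i_1}^{(k)}\cdots\lambda_{i_\ell}^{(k)}$. The first
$\ell$ letters of $\ii\in\Sigma\coloneqq\I^{\mathbb N}$ form the word
$\ii|\ell$, and $\pi(\ii)\coloneqq\lim_\ell f_{\ii|\ell}(0)$.

Fix a probability vector $(\mu(i))_{i\in\I}$ with smallest entry
$\mu_{\min}>0$, and let $\tnu$ be the corresponding Bernoulli measure on
$\Sigma$. From now on $\nu\coloneqq\tnu\circ\pi^{-1}$ is the associated
\emph{self-affine measure}. Its support is $F$.

For a permutation $\sigma=(\sigma_1,\ldots,\sigma_d)$ of the coordinates,
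$E_n^\sigma$ is the span of the axes $\sigma_1,\ldots,\sigma_n$. The maps
$f_i$ and $f_j$ \emph{overlap exactly} on $E_n^\sigma$ if
$f_i^{(\sigma_m)}=f_j^{(\sigma_m)}$ for all $m\leq n$.

\section{Variational principle for box counting quantities}\label{sec:vp}

\subsection{Symbolic setting}
For $0<\delta<1$, the \emph{stopping time} of $\ii$ in coordinate $k$ is
\[
L_\delta(\ii,k)\coloneqq\min\{\ell:\lambda^{(k)}_{\ii|\ell}\leq\delta\}.
\]
The sequence $\ii$ is \emph{$\sigma$-ordered at scale $\delta$} if
$L_\delta(\ii,\sigma_1)\geq\cdots\geq L_\delta(\ii,\sigma_d)$, where
coordinates with equal stopping times are listed in increasing order. Let
$\A$ be the set of permutations that occur for some $\ii$ and some $\delta$.

Let $\Pi_n^\sigma j$ be the least $i\in\I$ such that $f_i$ and $f_j$ overlap
exactly on $E_n^\sigma$, and put $\I_n^\sigma\coloneqq\Pi_n^\sigma\I$. The
map $\Pi_n^\sigma$ acts on words letter by letter, fixes the letters of
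$\I_n^\sigma$, and depends only on the set $\{\sigma_1,\ldots,\sigma_n\}$.
For $m\leq n$, the letter $\Pi_n^\sigma j$ determines $\Pi_m^\sigma j$ and
has the same map in coordinate $\sigma_m$ as $j$.

A \emph{depth vector} $\NN$ consists of integers
$N_1\geq\cdots\geq N_d\geq N_{d+1}\coloneqq0$. The positions $\ell$ with
$N_{n+1}<\ell\leq N_n$ form its \emph{$n$-th block}. Define
\[
[\ii]^\sigma_{\NN}\coloneqq\big\{\jj\in\Sigma:\
\Pi_n^\sigma(\jj|N_n)=\Pi_n^\sigma(\ii|N_n)\text{ for }1\leq n\leq d\big\}.
\]
Membership amounts to one condition per position, namely
$\Pi_n^\sigma j_\ell=\Pi_n^\sigma i_\ell$ for $\ell$ in the $n$-th block.
Given $\sigma$, the set is thus determined by its \emph{label}
$(w_d,\ldots,w_1)$, where $w_n$ is the possibly empty word over
$\I_n^\sigma$ obtained by projecting the $n$-th block of $\ii$. For fixed
$\sigma$ and $\NN$, different labels give disjoint sets.

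If $\ii$ is $\sigma$-ordered at scale $\delta$, the choice
$N_n=L_\delta(\ii,\sigma_n)$ gives the \emph{approximate cube}
$B_\delta(\ii)\coloneqq[\ii]^\sigma_\NN$. All its elements have the same
stopping times, so the approximate cubes at scale $\delta$ partition
$\Sigma$. The collection of $\sigma$-ordered ones is denoted by
$\mathcal B_\delta^\sigma$.

\subsection{Pressure and variational principle}
A \emph{family of potentials} $\bphi$ consists of functions
$\varphi_n^\sigma:\I_n^\sigma\to\R$ for $\sigma\in\A$ and $1\leq n\leq d$.
If $B\in\mathcal B_\delta^\sigma$ has label $(w_d,\ldots,w_1)$, let $\Phi(B)$
be the sum of $\varphi_n^\sigma$ over the letters of $w_n$, summed over $n$.
Put
\[
Z_\delta(\bphi)\coloneqq\sum_{\sigma\in\A}\,
\sum_{B\in\mathcal B_\delta^\sigma}e^{\Phi(B)}.
\]
Let $\underline P(\bphi)$ and $\overline P(\bphi)$ be the lower and upper
limits of $\log Z_\delta(\bphi)/(-\log\delta)$ as $\delta\to0$. When they
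agree, their value is the \emph{pressure} $P(\bphi)$.

Let $\PP=(\pp_d,\ldots,\pp_1)$, where $\pp_n$ is a probability vector on
$\I_n^\sigma$. Write $H(\pp_n)=-\sum_ip_n(i)\log p_n(i)$, with $0\log0=0$,
and $\chi_n^\sigma(\pp_m)=-\sum_ip_m(i)\log\lambda_i^{(\sigma_n)}>0$. The
triangular system
\begin{equation}\label{eq:C}
\sum_{m=n}^dC_m\,\chi_n^\sigma(\pp_m)=1,\qquad 1\leq n\leq d,
\end{equation}
has a unique solution $C_n=C_n^\sigma(\PP)$. Solving it from $n=d$ downwards
is the recursion that defines these numbers in~\cite{K}. Let
$\mathcal Q^\sigma$ be the set of $\PP$ with $C_n^\sigma(\PP)\geq0$ for all
$n$. With $\sup\emptyset=-\infty$, put
\begin{equation}\label{eq:V}
V(\bphi)\coloneqq\max_{\sigma\in\A}\,\sup_{\PP\in\mathcal Q^\sigma}\,
\sum_{n=1}^dC_n^\sigma(\PP)
\Big(H(\pp_n)+\sum_{i\in\I_n^\sigma}p_n(i)\varphi_n^\sigma(i)\Big).
\end{equation}
We call $\bphi$ \emph{consistent} if $\varphi_n^\sigma=\varphi_n^\omega$
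whenever $\{\sigma_1,\ldots,\sigma_n\}=\{\omega_1,\ldots,\omega_n\}$. The
next result needs no separation condition.

\begin{theorem}\label{thm:vp}
Every family of potentials satisfies $\overline P(\bphi)\leq V(\bphi)$. The
pressure exists and equals $V(\bphi)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\bphi$ is consistent;
\item[(ii)] the maximum in~\eqref{eq:V} is attained at a $\sigma$ for which
some $\PP\in\mathcal Q^\sigma$ has $C_n^\sigma(\PP)>0$ for all $n$.
\end{enumerate}
\end{theorem}

\section{Application to the \texorpdfstring{$L^q$}{Lq} spectrum of
self-affine sponges}\label{sec:lq}

\begin{definition}[\cite{FK,K}]
The sponge satisfies the \emph{SPPC} if the following holds for all
$\sigma\in\A$, $1\leq n\leq d$ and $i,j\in\I$. Unless $f_i$ and $f_j$
overlap exactly on $E_n^\sigma$, the orthogonal projections of
$f_i((0,1)^d)$ and $f_j((0,1)^d)$ to $E_n^\sigma$ are disjoint.
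\end{definition}

For $i\in\I_n^\sigma$ let
$\mu_n^\sigma(i)\coloneqq\sum_{j:\,\Pi_n^\sigma j=i}\mu(j)$. Let $\bpsi_q$ be
the family of potentials $i\mapsto q\log\mu_n^\sigma(i)$, which is
consistent.

\begin{theorem}[Kolossv\'ary]\label{thm:main}
Let $\nu$ be a self-affine measure on a sponge $F\subset\R^d$ satisfying the
SPPC. For every $q\in\R$ the limits $T(\nu,q)$ and $P(\bpsi_q)$ exist, and
\[
T(\nu,q)=P(\bpsi_q)=\max_{\sigma\in\A}\,\sup_{\PP\in\mathcal Q^\sigma}\,
\sum_{n=1}^dC_n^\sigma(\PP)
\Big(H(\pp_n)+q\sum_{i\in\I_n^\sigma}p_n(i)\log\mu_n^\sigma(i)\Big).
\]
In particular, the box dimension of $F$ exists and
$\dim_{\mathrm B}F=\dim_{\mathrm P}F=P(\bpsi_0)$.
\end{theorem}

\subsubsection*{Main idea of proof}
The equations~\eqref{eq:C} have a geometric meaning. Suppose that the $n$-th
block of a sequence has length about $C_n\log(1/\delta)$ and digit
frequencies about $\pp_n$. Then cutting coordinate $\sigma_n$ at the end of
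the $n$-th block produces a box all of whose sides are comparable to
$\delta$. For packing purposes it is irrelevant whether this box is an
approximate cube. If every block is followed by a fixed word that maps
$[0,1]^d$ into its interior, the coded point lies well inside its box. The
balls around these points form the packing that we need.

\section{Discussion and a worked out example}\label{sec:discussion}

The closest earlier work is~\cite{K} itself, and we know of no other proof
of Theorem~\ref{thm:main} in full. Barral and Brunet~\cite{BB} recently
recovered the case $q=0$ within a theorem on fractal percolation on the
larger class of good sponges of Das and Simmons~\cite{DS}. To handle the
randomness, their lower bound uses inhomogeneous Mandelbrot measures and
large deviation estimates.

Several of our ingredients are borrowed. Grouping approximate cubes by the
digits in each block is the method of types as used in~\cite{Ktypes,K}, in
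the spirit of~\cite{FW}. The comparison in Section~\ref{sec:upperT} is the
usual bounded overlap argument, also found in~\cite{K}. The idea of
inserting letters to move a point away from the faces of its box is taken
from \cite[Section~7]{K}. Words with prescribed digit counts are a standard
source of lower bounds for carpets, see for example~\cite{FJS}. The
substitution in Lemma~\ref{lem:linear} is of the kind used in fractional
programming~\cite{CC}. What we add is the use of boxes of prescribed depths,
the two-sided mass estimate~\eqref{eq:ballmass} that they allow, and the
resulting cycle of inequalities.

\subsection{A sponge for which the pressure need not exist}
\label{sec:example}
This example shows that some hypothesis is needed in the second part of
Theorem~\ref{thm:vp}. Take $d=3$ and
\[
f_1(x)=\big(\tfrac14x_1,\tfrac14x_2,\tfrac14x_3\big),\qquad
f_2(x)=\big(\tfrac14x_1+\tfrac34,\ \tfrac18x_2+\tfrac78,\
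\tfrac12x_3+\tfrac12\big).
\]
The two images of $[0,1]^3$ have disjoint projections to every axis, so the
SPPC holds, and so does~\eqref{eq:faces}. Let $\sigma=(1,3,2)$. By the rule
for ties, $\ii$ is $\sigma$-ordered at scale $\delta$ exactly when
\[
L_\delta(\ii,2)<L_\delta(\ii,3)\leq L_\delta(\ii,1).
\]
Let $\varphi_n^\sigma\equiv\log16$ for all $n$, and let the potentials of all
other orderings vanish.

If $\delta=2\cdot4^{-k}$ with $k\geq2$, the sequence $2111\ldots$ has stopping
times $k$, $k-1$, $k$ in coordinates $1$, $2$, $3$. It is therefore
$\sigma$-ordered, and its cube contributes $16^k$ to $Z_\delta(\bphi)$. Hence
$\overline P(\bphi)\geq2$.

If $\delta=4^{-k}$, then $L_\delta(\ii,1)=k$ for every $\ii$. The inequality
$L_\delta(\ii,3)\leq k$ forces $\ii|k=1\ldots1$, and then all three stopping
times are equal. So no cube is $\sigma$-ordered, and $Z_\delta(\bphi)$ is the
number of cubes. All stopping times are at most $2k$, so this number is at
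most $4^k$. Hence $\underline P(\bphi)\leq1$.

Here $\mathcal Q^\sigma\neq\emptyset$, as one sees by concentrating $\pp_3$ on
the letter $1$. Thus the density of types asserted in \cite[Lemma~6.3]{K},
the main step that our argument avoids, can also fail. By
Theorem~\ref{thm:main}, the formula for the $L^q$ spectrum is unaffected.

\section{Proof of Theorem~\ref{thm:vp}, upper bound}\label{sec:upperP}

From now on $s\coloneqq-\log\delta$, and $\delta$ is small. We write
$X\approx Y$ if $X/Y$ lies between two positive constants. Constants,
including those in $O(\cdot)$, never depend on $\delta$ or on the words and
cubes that vary with it.

\subsection{Preliminaries}
Fix $\sigma\in\A$. An \emph{array} $\zz$ has entries $z_n(i)\geq0$ for
$1\leq n\leq d$ and $i\in\I_n^\sigma$. Put $|\zz_n|=\sum_iz_n(i)$ and
$\langle\bphi,\zz\rangle=\sum_{n,i}z_n(i)\varphi_n^\sigma(i)$, and define
\begin{align*}
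\Lambda_n^\sigma(\zz)&\coloneqq-\sum_{m=n}^d\sum_{i\in\I_m^\sigma}
z_m(i)\log\lambda_i^{(\sigma_n)},\\
G^\sigma(\zz)&\coloneqq\sum_{n=1}^d\Big(|\zz_n|\log|\zz_n|
-\sum_{i\in\I_n^\sigma}z_n(i)\log z_n(i)\Big)+\langle\bphi,\zz\rangle .
\end{align*}
The function $G^\sigma$ is continuous on the set of all arrays, and
$G^\sigma(s\zz)=sG^\sigma(\zz)$. Let $\mathcal K^\sigma$ be the polytope of
arrays with $\Lambda_n^\sigma(\zz)=1$ for all $n$.

\begin{lemma}\label{lem:linear}
We have $V(\bphi)=\max_{\sigma\in\A}\sup_{\zz\in\mathcal K^\sigma}G^\sigma(\zz)$.
\end{lemma}

\begin{proof}
Every array can be written as $z_n(i)=C_np_n(i)$ with $C_n=|\zz_n|\geq0$ and
probability vectors $\pp_n$, where $\pp_n$ is arbitrary if $C_n=0$. Under this
substitution the equations $\Lambda_n^\sigma(\zz)=1$ are
exactly~\eqref{eq:C}. So $\PP\mapsto(C_n^\sigma(\PP)\pp_n)_n$ maps
$\mathcal Q^\sigma$ onto $\mathcal K^\sigma$, and $G^\sigma$ turns into the sum
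in~\eqref{eq:V}.
\end{proof}

For an integer array $\ba$, let $\mathcal W^\sigma(\ba)$ be the set of tuples
$\ww=(w_d,\ldots,w_1)$ in which $w_n$ is a word over $\I_n^\sigma$ containing
each letter $i$ exactly $a_n(i)$ times. For such a tuple,
\begin{equation}\label{eq:length}
\lambda^{(\sigma_n)}_{w_d\ldots w_n}=e^{-\Lambda_n^\sigma(\ba)}.
\end{equation}
We have $\#\mathcal W^\sigma(\ba)=\prod_n\big(|\ba_n|!/\prod_ia_n(i)!\big)$.
Apply Stirling's formula $\log k!=k\log k-k+O(\log(k+2))$, in which the linear
terms cancel. If the entries of $\ba$ are $O(s)$, this gives
\begin{equation}\label{eq:count}
\#\mathcal W^\sigma(\ba)\cdot e^{\langle\bphi,\ba\rangle}
=\exp\big(sG^\sigma(\ba/s)+O(\log s)\big).
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{prop:PV}
For every family of potentials, $\overline P(\bphi)\leq V(\bphi)$.
\end{prop}

\begin{proof}
The label of a cube $B\in\mathcal B_\delta^\sigma$ lies in
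$\mathcal W^\sigma(\ba)$ for a unique $\ba$, and
$\Phi(B)=\langle\bphi,\ba\rangle$. By the definition of the stopping times,
the product~\eqref{eq:length} lies in $(\lambda_{\min}\delta,\delta]$. Hence
\begin{equation}\label{eq:near}
\Lambda_n^\sigma(\ba)=s+O(1)\qquad\text{for all }n.
\end{equation}
Every entry of $\ba$ has a positive coefficient in $\Lambda_1^\sigma$, so all
entries are $O(s)$. Consequently the number of pairs $(\sigma,\ba)$ that occur
at scale $\delta$ is at most polynomial in $s$. By~\eqref{eq:count}, the pair
that contributes most to $Z_\delta(\bphi)$ satisfies
\[
\frac{\log Z_\delta(\bphi)}{s}\leq G^\sigma(\ba/s)+O\Big(\frac{\log s}{s}\Big).
\]
Let $\delta\to0$ along a sequence realising $\overline P(\bphi)$. Pass to a
subsequence along which $\sigma$ is constant and the bounded arrays $\ba/s$
converge to some $\zz$. Then $\zz\in\mathcal K^\sigma$ by~\eqref{eq:near}, and
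$\overline P(\bphi)\leq G^\sigma(\zz)\leq V(\bphi)$ by continuity and
Lemma~\ref{lem:linear}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

In this section the SPPC holds and $\bphi=\bpsi_q$. Since $\tnu$ is a product
measure,
\begin{equation}\label{eq:mass}
\tnu\big([\ii]^\sigma_\NN\big)=\prod_{n=1}^d\ \prod_{\ell=N_{n+1}+1}^{N_n}
\mu_n^\sigma(\Pi_n^\sigma i_\ell).
\end{equation}
In particular, $Z_\delta(\bpsi_q)$ is the sum of $\tnu(B)^q$ over all
approximate cubes $B$ at scale $\delta$.

The \emph{box} of $[\ii]^\sigma_\NN$ is the open set
\[
R^\sigma_\NN(\ii)\coloneqq\big\{x\in\R^d:\
x_{\sigma_n}\in f^{(\sigma_n)}_{\ii|N_n}((0,1))\text{ for }1\leq n\leq d\big\}.
\]
It is the same for all elements of $[\ii]^\sigma_\NN$, its sides have lengths
$\lambda^{(\sigma_n)}_{\ii|N_n}$, and its closure contains
$\pi([\ii]^\sigma_\NN)$. The SPPC enters only through the next lemma.

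\begin{lemma}\label{lem:sep}
Let $\sigma\in\A$.
\begin{enumerate}
\item[(a)] If $\pi(\jj)\in R^\sigma_\NN(\ii)$, then $\jj\in[\ii]^\sigma_\NN$.
\item[(b)] Distinct cubes in $\mathcal B_\delta^\sigma$ have disjoint boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$. Let $U=(0,1)^n$ and let
$g_i=(f_i^{(\sigma_1)},\ldots,f_i^{(\sigma_n)})$ be the map induced by $f_i$ on
$E_n^\sigma\cong\R^n$. It is injective and maps each of $U$ and $\overline U$
into itself. We claim that
\begin{equation}\label{eq:osc}
g_{\ii|\ell}(U)\cap g_{\jj|\ell}(\overline U)\neq\emptyset
\quad\Longrightarrow\quad
\Pi_n^\sigma(\ii|\ell)=\Pi_n^\sigma(\jj|\ell).
\end{equation}
Indeed, if $\ell\geq1$, the open set $g_{i_1}(U)$ meets the closure of
$g_{j_1}(U)$, hence meets $g_{j_1}(U)$ itself. By the SPPC,
$g_{i_1}=g_{j_1}$. Cancel this map and repeat.

Since $N_1\geq\cdots\geq N_n$, the projection of $R^\sigma_\NN(\ii)$ to
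$E_n^\sigma$ lies in $g_{\ii|\ell}(U)$ for every $\ell\leq N_n$. The projection
of $\pi(\jj)$ lies in $g_{\jj|\ell}(\overline U)$ for every $\ell$.
So~\eqref{eq:osc} with $\ell=N_n$, applied for each $n$, gives~(a).

For~(b), suppose that the boxes of two $\sigma$-ordered cubes $B_\delta(\ii)$
and $B_\delta(\jj)$ meet. Then~\eqref{eq:osc} applies with
$\ell=\min\{L_\delta(\ii,\sigma_n),L_\delta(\jj,\sigma_n)\}$. It follows that
$\lambda^{(\sigma_n)}_{\ii|\ell}=\lambda^{(\sigma_n)}_{\jj|\ell}\leq\delta$, so
both stopping times equal $\ell$. As $n$ was arbitrary, the cubes coincide.
\end{proof}

\begin{lemma}\label{lem:u}
There is a word $u$ with $f_u([0,1]^d)\subset(0,1)^d$.
\end{lemma}

\begin{proof}
Fix a coordinate $k$. By~\eqref{eq:faces}, among the $f_i^{(k)}$ there are
maps $h_0$ and $h_1$ with $0\notin h_0([0,1])$ and $1\notin h_1([0,1])$. If
$1\notin h_0([0,1])$, then $h_0$ maps $[0,1]$ into $(0,1)$. Otherwise
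$e=h_0^{-1}(1)$ is $0$ or $1$, and $h_0\circ h_e$ maps $[0,1]$ into $(0,1)$.
This gives one word for each coordinate. Their concatenation works, since
every $f_i^{(k)}$ maps each of $[0,1]$ and $(0,1)$ into itself.
\end{proof}

\subsection{Upper bound}\label{sec:upperT}
Put $r=\sqrt d\,\delta$. The box of an approximate cube $B$ at scale $\delta$
has sides in $(\lambda_{\min}\delta,\delta]$, so $\pi(B)$ has diameter at most
$r$. Call $B$ and a ball $B(x,r)$ \emph{neighbours} if $\pi(B)$ meets the ball.

The boxes of the neighbours of $B(x,r)$ lie in $B(x,2r)$. By
Lemma~\ref{lem:sep}(b) and a comparison of volumes, one ordering at a time, a
ball has at most $M\coloneqq d!\,(4\sqrt d/\lambda_{\min})^d$ neighbours.
Likewise a cube has at most $3^d$ neighbours in any packing, since they all
lie in one ball of radius $3r$.

Let $x\in F$. The heaviest neighbour $B'$ of $B(x,r)$ and any cube $B''$ with
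$x\in\pi(B'')$ satisfy
\[
\tnu(B'')\leq\nu(B(x,r))\leq M\,\tnu(B').
\]
Whatever the sign of $q$, some neighbour $B$ therefore has
$\nu(B(x,r))^q\leq M^{|q|}\,\tnu(B)^q$. Summing over a centred packing gives
$T_r(\nu,q)\leq3^dM^{|q|}Z_\delta(\bpsi_q)$. Hence
\begin{equation}\label{eq:TP}
\underline T(\nu,q)\leq\underline P(\bpsi_q)
\qquad\text{and}\qquad
\overline T(\nu,q)\leq\overline P(\bpsi_q).
\end{equation}

\subsection{Lower bound}\label{sec:lowerT}
Fix $\sigma\in\A$ and $\zz\in\mathcal K^\sigma$, and let
$a_n(i)=\lfloor sz_n(i)\rfloor$. Then $\ba/s\to\zz$ as $\delta\to0$, and
$\Lambda_n^\sigma(\ba)=s+O(1)$ by linearity. With $u$ from Lemma~\ref{lem:u},
define for $\ww\in\mathcal W^\sigma(\ba)$
\[
\ii_\ww\coloneqq w_d\,u\,w_{d-1}\,u\ldots w_1\,u\,u\,u\ldots,\qquad
x_\ww\coloneqq\pi(\ii_\ww)\in F .
\]
Let $N_n\coloneqq|\ba_d|+\cdots+|\ba_n|+(d-n)|u|$ be the length of the prefix
$w_du\ldots uw_n$. The depth vector $\NN$ does not depend on $\ww$, and the
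sets $[\ii_\ww]^\sigma_\NN$ are disjoint because their labels differ.

\emph{The balls are disjoint.}
By~\eqref{eq:length}, the side of $R^\sigma_\NN(\ii_\ww)$ in direction
$\sigma_n$ has length
\[
e^{-\Lambda_n^\sigma(\ba)}\big(\lambda_u^{(\sigma_n)}\big)^{d-n}\approx\delta .
\]
Position $N_n$ is followed by $u$. So coordinate $\sigma_n$ of $x_\ww$ lies in
the image under $f^{(\sigma_n)}_{\ii_\ww|N_n}$ of the fixed compact interval
$f_u^{(\sigma_n)}([0,1])\subset(0,1)$. Hence there is a constant $c>0$ with
\begin{equation}\label{eq:inside}
B(x_\ww,2c\delta)\subset R^\sigma_\NN(\ii_\ww).
\end{equation}
By Lemma~\ref{lem:sep}(a), this box contains no $x_{\ww'}$ with $\ww'\neq\ww$.
Thus the balls $B(x_\ww,c\delta)$ form a centred packing of $F$.

\emph{Their masses are known.}
Let $\NN+K=(N_1+K,\ldots,N_d+K)$. Passing from $\NN$ to $\NN+K$ multiplies
each side of the box by at most $\lambda_{\max}^K$. So for a large enough
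constant $K$, the box $R^\sigma_{\NN+K}(\ii_\ww)$ has diameter at most
$c\delta$. Together with~\eqref{eq:inside} and Lemma~\ref{lem:sep}(a), this
gives
\[
[\ii_\ww]^\sigma_{\NN+K}\subset\pi^{-1}\big(B(x_\ww,c\delta)\big)
\subset[\ii_\ww]^\sigma_\NN .
\]
The products~\eqref{eq:mass} for the two outer sets differ only at the at most
$dK$ positions in $\bigcup_n(N_n,N_n+K]$, and every factor lies in
$[\mu_{\min},1]$. The copies of $u$ also contribute only boundedly many
factors. Therefore
\begin{equation}\label{eq:ballmass}
\nu(B(x_\ww,c\delta))\approx\tnu\big([\ii_\ww]^\sigma_\NN\big)
\approx\prod_{n=1}^d\prod_{i\in\I_n^\sigma}\mu_n^\sigma(i)^{a_n(i)} .
\end{equation}

This estimate is two-sided, so
$\nu(B(x_\ww,c\delta))^q\approx e^{\langle\bpsi_q,\ba\rangle}$ for either sign
of $q$. Summing over $\ww$ and using~\eqref{eq:count}, we get for all small
$\delta$
\[
T_{c\delta}(\nu,q)\geq\exp\big(sG^\sigma(\ba/s)-O(\log s)\big).
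\]
Hence $\underline T(\nu,q)\geq G^\sigma(\zz)$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:VT}
V(\bpsi_q)\leq\underline T(\nu,q).
\end{equation}

\subsection{Conclusion}
Combining~\eqref{eq:VT}, \eqref{eq:TP} and Proposition~\ref{prop:PV}, and
omitting the arguments, we obtain
\[
V\leq\underline T\leq\underline P\leq\overline P\leq V
\qquad\text{and}\qquad
V\leq\underline T\leq\overline T\leq\overline P\leq V .
\]
So both limits exist and equal $V(\bpsi_q)$.

Finally, $T_r(\nu,0)$ is the largest number of balls in a centred packing of
$F$, so $\dim_{\mathrm B}F=T(\nu,0)$. By \cite[Corollary~3.10]{Falconer}, if
$F$ is compact and
$\overline{\dim}_{\mathrm B}(F\cap O)=\overline{\dim}_{\mathrm B}F$ for every
open set $O$ meeting $F$, then $\dim_{\mathrm P}F=\overline{\dim}_{\mathrm B}F$.
This applies because each such $F\cap O$ contains a bi-Lipschitz copy $f_v(F)$
of $F$. Theorem~\ref{thm:main} is proved.\qed

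\section{Proof of Theorem~\ref{thm:vp}, lower bound}\label{sec:lowerP}

Fix $\sigma\in\A$ and $\zz\in\mathcal K^\sigma$. In case~(ii), take $\sigma$ as
in the hypothesis and assume that $|\zz_n|>0$ for all $n$. Such arrays are
dense in $\mathcal K^\sigma$, because this set is convex and contains one of
them. In both cases it thus suffices, by Lemma~\ref{lem:linear} and
Proposition~\ref{prop:PV}, to show that $\underline P(\bphi)\geq G^\sigma(\zz)$.

Again let $a_n(i)=\lfloor sz_n(i)\rfloor$. For $\ww\in\mathcal W^\sigma(\ba)$,
let $\jj_\ww$ be $w_d\ldots w_1$ followed by a fixed infinite sequence, and put
$N_n=|w_d\ldots w_n|$. By~\eqref{eq:length} we have
$\lambda^{(\sigma_n)}_{\jj_\ww|N_n}\approx\delta$. So there is a constant $K$
with
\[
|L_\delta(\jj_\ww,\sigma_n)-N_n|\leq K\qquad\text{for all $n$ and $\ww$.}
\]
Let $\omega$ be the ordering of $\jj_\ww$ at scale $\delta$. In case~(ii) all
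the differences $N_n-N_{n+1}$ tend to infinity, so $\omega=\sigma$ for small
$\delta$.

Call a position $\ell$ \emph{regular} if $|\ell-N_n|>K$ for all $n$. Only
$O(1)$ positions are not regular. If $\ell$ is regular and lies in the $n$-th
block of $\NN$, then
\[
\{k:L_\delta(\jj_\ww,k)\geq\ell\}=\{\sigma_1,\ldots,\sigma_n\}.
\]
Hence $\ell$ also lies in the $n$-th block of the cube $B_\delta(\jj_\ww)$, and
$\{\omega_1,\ldots,\omega_n\}=\{\sigma_1,\ldots,\sigma_n\}$. It follows that
$\Pi_n^\omega=\Pi_n^\sigma$ and, in either case,
$\varphi_n^\omega=\varphi_n^\sigma$. A regular position $\ell>N_1$ lies in no
block of the cube.

The label of the cube therefore displays every letter of $w_d\ldots w_1$ that
stands at a regular position. So each cube contains $O(1)$ of the sequences
$\jj_\ww$, and $\Phi(B_\delta(\jj_\ww))=\langle\bphi,\ba\rangle+O(1)$.
By~\eqref{eq:count},
\[
Z_\delta(\bphi)\geq\exp\big(sG^\sigma(\ba/s)-O(\log s)\big),
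\]
and letting $\delta\to0$ gives $\underline P(\bphi)\geq G^\sigma(\zz)$.\qed

\end{document}
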